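# A short proof that ribbon homology concordances induce split injections on link Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth proved that a ribbon $\mathbb Z$-homology concordance induces a split injection on the link Floer homology $\mathcal{HFL}^-$. We give a short proof. Since 1- and 2-handles are attached near a graph, such a concordance is a product outside a handlebody. Its double is therefore obtained from the product cobordism by replacing one copy of $\natural^g(S^1\times B^3)$ with a manifold that has the same boundary and the same homology. Both pieces have the top generator for $\#^g(S^1\times S^2)$ as their relative invariant, so the double induces the identity.

## 1. Introduction

Manifolds are smooth, compact and oriented, and corners are rounded. Singular homology has integer coefficients unless stated otherwise. Link Floer complexes are over $R=\mathbb F_2[U,V]$, and $\simeq$ denotes $R$-linear chain homotopy.

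For $i=0,1$, let $K_i$ be an oriented, doubly based knot in a closed connected 3-manifold $Y_i$. A *$\mathbb Z$-homology concordance* consists of a cobordism $W\colon Y_0\to Y_1$ with $H_*(W,Y_i)=0$ and an annulus $C\subset W$ from $K_0$ to $K_1$. It is *ribbon* if the cobordism $W$ has a Morse function $h$ with no critical points of index 3 or 4, such that $h|_C$ is Morse with no critical points of index 2.

Let $\mathcal F$ denote $C$ decorated with two parallel dividing arcs from $K_0$ to $K_1$. Let $(\overline W,\overline{\mathcal F})$ denote $(W,\mathcal F)$ turned around, with its orientation reversed.

**Theorem (Guth [Gu, Theorem 1]).** *Let $(W,\mathcal F)\colon (Y_0,K_0)\to(Y_1,K_1)$ be a ribbon $\mathbb Z$-homology concordance and let $\mathfrak s\in \mathrm{Spin}^c(W)$. Let $\bar{\mathfrak s}$ be the unique $\mathrm{Spin}^c$ structure on $\overline W$ that agrees with $\mathfrak s$ on $Y_1$. Then*
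$$F_{\overline W,\overline{\mathcal F},\bar{\mathfrak s}}\circ F_{W,\mathcal F,\mathfrak s}\simeq \mathrm{id}$$
*on $\mathcal{CFL}^-(Y_0,K_0,\mathfrak s|_{Y_0})$. In particular,*
$$F_{W,\mathcal F,\mathfrak s}\colon \mathcal{HFL}^-(Y_0,K_0,\mathfrak s|_{Y_0})\to \mathcal{HFL}^-(Y_1,K_1,\mathfrak s|_{Y_1})$$
*is a split injection of $R$-modules.*

The knots need not be null-homologous, and $\mathfrak s$ need not be torsion.

### Previous work

Zemke [Z3] proved the theorem for ribbon concordances in $S^3\times I$ by showing that the double induces the identity. Miller and Zemke [MZ] extended this to strongly homotopy-ribbon concordances in $h$-cobordisms of $S^3$. Daemi, Lidman, Vela-Vick and Wong [DLVW] proved analogues for ribbon $\mathbb F_2$-homology cobordisms of closed and of sutured 3-manifolds. Their results imply a direct summand statement for $\widehat{HFK}$.

Guth's proof, the only one of the full statement that I know, adapts the method of [DLVW]. After trading the critical points of $C$ for handles of $W$, it takes five steps:

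1. It writes the double and the product as two different surgeries on $(Y_0\times I)\,\#\,n(S^1\times S^3)$.
2. It realizes the $H_1$-action by decorated link cobordisms, using the graph TQFT.
3. It applies a formula for surgery along closed dividing curves.
4. It removes the resulting spheres with the sphere-tubing lemma.
5. It compares two elements of an exterior algebra and shows that the error terms act trivially.

### What is new

The proof below keeps the classical handle trade and the doubling, and uses none of these five steps. The new observation is that the whole difference between the double and the product fits inside a single homology 1-handlebody. The invariant of that piece lies in a group with two elements, so it suffices to see that it is nonzero.

The device of finding a relative invariant from its grading and a capping argument is Zemke's. He applies it to disks in $D^2\times S^2$ to prove the sphere-tubing lemma [Z3, Lemma 3.1]. Applied once to a different piece, it proves the whole theorem. The closing remark of [MZ], which discards a homotopy 4-sphere summand, is a genus-zero instance of the replacement made here.

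## 2. Standard facts

**(F1) Functoriality** [Z1, Theorems A and B]. A decorated link cobordism with a $\mathrm{Spin}^c$ structure induces a map on $\mathcal{CFL}^-$. Up to homotopy, the map is invariant under diffeomorphisms rel boundary. Products induce the identity, and for $W=W_1\cup W_2$,
$$F_{W_2,\mathcal F_2,\mathfrak s_2}\circ F_{W_1,\mathcal F_1,\mathfrak s_1}\simeq\sum_{\mathfrak s|_{W_i}=\mathfrak s_i}F_{W,\mathcal F,\mathfrak s}.$$
The manifolds may be empty or disconnected, provided each component meets the link or surface. By construction, $\mathcal{CFL}^-(\varnothing)=R$, and disjoint unions give tensor products over $R$.

**(F2) The unknot.** Let $O$ be a doubly based unknot in $P_g=\#^g(S^1\times S^2)$, where $P_0=S^3$, and let $\mathfrak t_0$ be the torsion $\mathrm{Spin}^c$ structure. The standard Heegaard diagram, with both basepoints in the same region, gives
$$\mathcal{CFL}^-(P_g,O,\mathfrak t_0)=\Big((\mathbb F_2)_{(\frac12,\frac12)}\oplus(\mathbb F_2)_{(-\frac12,-\frac12)}\Big)^{\otimes g}\otimes R$$
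with zero differential (see [Z3, §4] for $g=1$). The subscripts are the bigradings $(\mathrm{gr}_{\mathbf w},\mathrm{gr}_{\mathbf z})$, and $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$. So there is exactly one nonzero element $\Theta$ of bidegree $(g/2,g/2)$.

Now let $Z$ be a connected 4-manifold with boundary $P_g$. Let $\Delta\subset Z$ be a properly embedded disk with boundary $O$, decorated with one dividing arc. We regard $(Z,\Delta)$ as a cobordism from $\varnothing$ to $(P_g,O)$.

**(F3) Gradings** [Z2, Theorem 1.4]. If $b_2(Z)=0$, then for each $\mathfrak u\in\mathrm{Spin}^c(Z)$ the element $F_{Z,\Delta,\mathfrak u}(1)$ is homogeneous, with both gradings equal to $(1-\chi(Z))/2$.

Indeed, in the general formula the $c_1^2$ and signature terms vanish. The 4-manifold then contributes $-\chi(Z)/2$, and the relevant half of the disk contributes $1-\frac12$.

**(F4) Homology balls** [Z2, Theorem 1.7]. If $Z$ is a rational homology ball with boundary $S^3$, then $F_{Z,\Delta,\mathfrak u}(1)=1$ in $\mathcal{CFL}^-(S^3,O)=R$, for each $\mathfrak u$.

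To match the cited statement, remove a small ball centered on the dividing arc. That ball contributes $1$, by the definition of the 0-handle map. Fact (F4) is the link Floer form of Ozsváth and Szabó's theorem that a rational homology $S^3\times I$ induces an isomorphism on $HF^\infty$ [OS1, §9].

## 3. The proof

**Lemma 1.** *Let $(Z,\Delta)\colon\varnothing\to(P_g,O)$ be as above, and suppose that $Z$ has the homology of a wedge of $g$ circles. Then $Z$ has a unique $\mathrm{Spin}^c$ structure, it restricts to $\mathfrak t_0$, and $F_{Z,\Delta}(1)=\Theta$.*

*Proof.* The first two claims hold because $H^2(Z)=0$. Since $\chi(Z)=1-g$, facts (F2) and (F3) show that $F_{Z,\Delta}(1)$ is either $0$ or $\Theta$.

We have $H_1(Z,P_g)\cong H^3(Z)=0$. So $H_1(P_g)\to H_1(Z)$ is a surjection $\mathbb Z^g\to\mathbb Z^g$, and hence an isomorphism. Attach 2-handles to $P_g$ along the $g$ circles $S^1\times\{\mathrm{pt}\}$, away from a ball containing $O$. Together with the product annulus, this gives a cobordism $T\colon(P_g,O)\to(S^3,O)$.

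The attaching circles form a basis of $H_1(Z)$, so $B=Z\cup T$ is a homology ball. Give $T$ the restriction of the unique $\mathrm{Spin}^c$ structure on $B$. By (F1) and (F4),
$$F_T\big(F_{Z,\Delta}(1)\big)=F_B(1)=1.$$
Hence $F_{Z,\Delta}(1)\neq0$. ∎

From now on, write $(Y,K)=(Y_0,K_0)$ and $I=[0,1]$. Let $p,p'\in K$ be the endpoints of the dividing arcs.

**Lemma 2.** *Let $(W,\mathcal F)$ be as in the Theorem. There is a 3-dimensional handlebody $H\subset Y$, meeting $K$ in a short boundary-parallel arc $a$ around $p$, such that, up to diffeomorphism rel $Y$,*
$$W=\big((Y\setminus\operatorname{int}H)\times I\big)\cup Q,\qquad Q=(H\times I)\cup\text{handles},$$
*and $\mathcal F=(K\times I,\{p,p'\}\times I)$. The handles meet $Y\times I$ only in $(\operatorname{int}H\setminus K)\times\{1\}$.*

*Proof.* First recall the classical handle structure on the exterior of $C$ ([Go, proof of Lemma 3.1], [GS, §6.2]). Perturb $h$ so that its critical points miss $C$ and all critical values of $h$ and $h|_C$ are distinct. A small perturbation changes no indices.

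As $t$ increases, the exterior of $C$ in $\{h\le t\}$ changes only at critical values. It gains a $k$-handle at an index $k$ critical point of $h$, and a $(k+1)$-handle at an index $k$ critical point of $h|_C$. (Near the latter there are coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ with $C=\{y=0\}$ and $h=\mathrm{const}+q(x)+y_1$, where $q$ is a quadratic form of index $k$. The handle appears when the level passes $x=0$, $y=(\varepsilon,0)$, where the restriction of $h$ to the tube $|y|=\varepsilon$ has index $k+1$.)

So the exterior of $C$ is built from that of $K$ by handles of index at most 2. It is connected, so we may cancel the 0-handles. Identify $C$ with $K\times I$ so that the dividing arcs are vertical, and glue back its tubular neighborhood $\nu K\times I$. This presents $(W,\mathcal F)$ as the product cobordism with 1-handles and then 2-handles attached away from $K\times\{1\}$.

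The feet of the 1-handles are finitely many balls in $Y\setminus K$. In general position, the attaching circles of the 2-handles meet the rest of $Y$ in finitely many disjoint arcs and circles, which also miss $K$. Add arcs in $Y\setminus K$ to make the union of these balls, arcs and circles connected. Add one more arc joining it to $p$, and call the result $\Gamma$.

A thin regular neighborhood $H$ of $\Gamma$ is a handlebody, and it meets $K$ in a short boundary-parallel arc around $p$. After we make the 2-handles thin, all the handles meet $Y\times\{1\}$ inside $\operatorname{int}H$. ∎

*Proof of the Theorem.* Take $H$ and $Q$ from Lemma 2, and let $g$ be the genus of $H$. The double $D=W\cup_{Y_1}\overline W$ and the product decompose as
$$D=\big((Y\setminus\operatorname{int}H)\times[0,2]\big)\cup Z,\qquad Y\times[0,2]=\big((Y\setminus\operatorname{int}H)\times[0,2]\big)\cup N,$$
where $Z=Q\cup\overline Q$ and $N=H\times[0,2]$.

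The pieces $Z$ and $N$ have the same boundary, namely the double of $H$, which is $P_g$. Each meets the decorated annulus in the disk $\Delta=a\times[0,2]$, which has one dividing arc. The knot $O=\partial\Delta$ is the double of the boundary-parallel arc $a$, so it is an unknot. Put one basepoint on each side of the dividing arc.

Both pieces have the homology of a wedge of $g$ circles. This is clear for $N$. For $Z$, put
$$A=(Y\times\{0\})\cup\big((Y\setminus\operatorname{int}H)\times[0,2]\big).$$
Then $A$ deformation retracts to $Y$, and $A\cap Z$ deformation retracts to $H$. Since $D$ is a homology cobordism, excision gives
$$H_*(Z,H)\cong H_*(D,A)\cong H_*(D,Y)=0.$$
Lemma 1 therefore gives
$$F_{Z,\Delta}(1)=\Theta=F_{N,\Delta}(1).\tag{$*$}$$

Add product collars to both ends of $D$, and let
$$M=(Y\times[-1,3])\setminus\operatorname{int}N=D\setminus\operatorname{int}Z.$$
With the rest of the decorated annulus, $M$ is a cobordism from $(Y,K)\sqcup(P_g,O)$ to $(Y,K)$. Precomposing $M$ with $(Y\times I)\sqcup Z$ gives the double. Precomposing it with $(Y\times I)\sqcup N$ gives the product.

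Pull $\mathfrak s|_Y$ back to $Y\times[-1,3]$, and let $\mathfrak m$ be its restriction to $M$. Since $\mathfrak m$ extends over $N$, it restricts to $\mathfrak t_0$ on $P_g$. So it also extends over $Z$, to a structure $\mathfrak s_D$ on $D$.

A $\mathrm{Spin}^c$ structure on a homology cobordism is determined by its restriction to the incoming end. Hence $\mathfrak s_D$ restricts to $\mathfrak s$ on $W$ and to $\bar{\mathfrak s}$ on $\overline W$, and each use of the composition law below has exactly one term. Omitting the surfaces from the notation, (F1) and $(*)$ give
$$
F_{\overline W,\bar{\mathfrak s}}\circ F_{W,\mathfrak s}
\;\simeq\; F_{D,\mathfrak s_D}
\;\simeq\; F_{M,\mathfrak m}\big(-\otimes F_Z(1)\big)
\;=\; F_{M,\mathfrak m}\big(-\otimes F_N(1)\big)
\;\simeq\;\mathrm{id}.\qquad ∎
$$

Gradings were used only for the unknot in $P_g$. This is why no condition on $[K]$ or $c_1(\mathfrak s)$ is needed.

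## 4. Complements

The proof above does not depend on this section.

### 4.1. The role of (F4)

Fact (F4) has no ribbon hypothesis and concerns only the rank-one module $R$. The earlier proof also relies on its source: the sphere-tubing lemma over $R$ is proved in [Z3, §4] from the grading formula and [Z2, Theorem 1.8], which is a corollary of [Z2, Theorem 1.7].

Moreover, for the pieces that occur above, (F4) can be replaced by handle cancellation. For $N$, the equality $F_N(1)=\Theta$ follows from the definition of the 0- and 1-handle maps. Here is a direct proof that $F_Z(1)\ne0$.

In Lemma 2, arrange that each attaching circle $\gamma_i$ of a 2-handle has a point $q_i$ in $Y$ outside the balls. Add enough arcs that $\Gamma$ stays connected when all the $q_i$ are deleted. The meridian disks of $H$ at the $q_i$, multiplied by $I$, are then cocores of 1-handles of $H\times I$. The circle $\gamma_j$ meets the $i$th belt sphere in exactly $\delta_{ij}$ points. So all the 2-handles cancel, and $Q$ is a 1-handlebody. It has genus $g$, because $H_*(Q,H)\cong H_*(W,Y)=0$.

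The closed manifold $S=Z\cup_{P_g}\overline N$ is the double of $Q$ along its entire boundary, since each half of $N$ only adds a collar to a copy of $Q$. Thus $S\cong\#^g(S^1\times S^3)$, and $H_1(N)\to H_1(S)$ is an isomorphism.

Puncture $Z$ and $N$ once each, and let $\xi$ generate $\Lambda^gH_1(N)$. The Ozsváth–Szabó map of the twice-punctured $S$, with $\xi$ inserted, is nonzero on $HF^-(S^3)$. Indeed, the 1-handles send $1$ to the top generator, $\xi$ sends this to the bottom generator, and the 3-handles send that to $1$.

By the composition law [OS2, Proposition 4.20], this map factors through the map of the punctured $Z$, which is therefore nonzero. The latter map is the $V=1$ reduction of the link cobordism map ([Z1, Theorem C], [Z4, Theorem B]). Hence $F_Z(1)\neq0$.

### 4.2. Mod 2 homology concordances

Suppose $(W,\mathcal F)$ is ribbon but $W$ is only an $\mathbb F_2$-homology cobordism. The same proof shows that the total map $\sum_{\mathfrak s}F_{W,\mathcal F,\mathfrak s}$, defined on $\bigoplus_{\mathfrak t}\mathcal{CFL}^-(Y,K,\mathfrak t)$, has a left homotopy inverse.

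In this case $Z$ has the $\mathbb F_2$-homology of a wedge of $g$ circles, so still $b_2(Z)=0$ and $\chi(Z)=1-g$. The manifold $B$ of Lemma 1 is an $\mathbb F_2$-homology ball. It has an odd number of $\mathrm{Spin}^c$ structures, and each contributes $1$ by (F4). Hence $\sum_{\mathfrak u}F_{Z,\Delta,\mathfrak u}(1)=\Theta$.

Any structure on $D$ extending $\mathfrak t$ restricts to $\mathfrak t_0$ on $P_g$. Its restriction to $M$ therefore extends over $N$, and so equals the product structure $\mathfrak m$ determined by $\mathfrak t$. By (F1), the sum of the maps of $D$ over these finitely many structures is homotopic to $F_{M,\mathfrak m}(-\otimes\Theta)\simeq\mathrm{id}$.
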